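# Sharp regularity and finite element rates for nonsymmetric fractional diffusion on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a nondegenerate strictly stable operator of order $2s$ on $\mathbb R^d$, possibly nonsymmetric and with a singular jump measure. Let $\theta<\pi/2$ be the largest argument of its symbol. We prove that on every bounded Lipschitz domain the Dirichlet problem gains $t_*=\frac12-\frac\theta\pi$ derivatives over the energy space, with an endpoint Besov estimate. The exponent is sharp for every $L$ on every $C^1$ domain. For $2s>1$ we prove that linear finite elements on Lipschitz polytopes converge with order $t_*$ in the energy norm and with order $\min\{1,s+t_*\}-\varepsilon$ in $L^2$. For nonsymmetric operators the latter exceeds the order $2t_*$ given by duality. It explains the first-order convergence that Ervin, Heuer and Roop observed in one dimension.

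## 1. Introduction

Let $0<\alpha=2s<2$. Let $\mu$ be a finite positive measure on $S^{d-1}$ whose support spans $\mathbb R^d$. Put $\nu(dy)=\tau^{-1-\alpha}d\tau\,\mu(d\omega)$ in polar coordinates $y=\tau\omega$. For $\alpha>1$ define
$$Lu(x)=\int\big(u(x)-u(x+y)+y\cdot\nabla u(x)\big)\,\nu(dy).$$
For $\alpha<1$, omit the gradient term. For $\alpha=1$, keep it only for $|y|<1$, assume $\int\omega\,d\mu=0$, and allow an additional constant drift. These operators include the directional fractional diffusion operators of [MBB, ER].

The symbol $p$ of $L$ is continuous and positively homogeneous of degree $\alpha$. It satisfies $p(-\xi)=\overline{p(\xi)}$ and $\operatorname{Re}p(\xi)\simeq|\xi|^\alpha$. Set
$$\theta=\max_{|\xi|=1}|\arg p(\xi)|\in[0,\tfrac\pi2),\qquad t_*=\frac12-\frac\theta\pi .$$
The adjoint $L^*$ is an operator of the same kind, with the same $\theta$.

Write $H^\tau=H^\tau(\mathbb R^d)$. Let $\widetilde H^\tau(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^\tau$, and let $H^\tau(\Omega)$ be the space of restrictions. For bounded open $\Omega$, the Lax–Milgram lemma gives a unique solution $u=G_\Omega f$ of
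$$u\in\widetilde H^s(\Omega),\qquad Lu=f\ \text{ in }\Omega .$$
We write $G^*_\Omega$ for the solution operator of $L^*$.

### Previous results

Ervin and Roop [ER] analysed finite elements for this problem under assumptions on the regularity of $u$. Ervin, Heuer and Roop [EHR] asked what regularity actually holds. On an interval they found the boundary singularities, which depend on the skewness of $L$. The best results known to me are the following.

* **Intervals.** There is a detailed theory in weighted spaces [EHR, HLZ, Er].
* **Nonsymmetric operators on regular domains.** Vishik–Eskin theory [Es] treats smooth symbols on smooth domains, and Grubb [Gr] treats $C^1$ symbols on a half-space. Dipierro, Ros-Oton, Serra and Valdinoci [DRSV] treat stable operators on $C^{1,\beta}$ domains. They obtain the boundary exponent $s+\frac1\pi\arg p(n)$, where $n$ is the inner normal.
* **Symmetric operators on Lipschitz domains.** Following Jerison–Kenig [JK] and Savaré [Sa] in the local case, Borthagaray, Li and Nochetto [BN, BLN] proved the sharp gain of $1/2$ derivative. Colombo, Fernández-Real and Ros-Oton [CFR] recently proved a Dahlberg theorem for symmetric stable kernels comparable to that of $(-\Delta)^s$. Ma and Yang [MY] obtained optimal $W^{t,p}$ estimates for $(-\Delta)^s$.

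The methods for nonsymmetric operators need a boundary that flattens under magnification. The methods for Lipschitz domains need a minimization principle or a quadratic Pohozaev identity, hence symmetry. So neither covers the model of [ER] on a polygon.

### New results

**Theorem 1 (sharp shift theorem).** *Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $0<\alpha<2$.*

*(a) $L:\widetilde H^{s+t}(\Omega)\to H^{t-s}(\Omega)$ is an isomorphism for $|t|<t_*$.*

*(b) $\|G_\Omega f\|_{B^{s+t_*}_{2,\infty}(\mathbb R^d)}\le C\|f\|_{B^{t_*-s}_{2,1}(\mathbb R^d)}$.*

*(c) Suppose that $\partial\Omega$ is differentiable at some point whose inner normal $n$ satisfies $\arg p(n)=-\theta$. This holds for every bounded $C^1$ domain. Then there is no $t\ge t_*$ for which $G_\Omega$ maps $H^{t-s}(\Omega)$ into $H^{s+t}$.*

Theorem 5 extends the regularity estimates to sectorial systems of any positive order with lower-order terms and, below the endpoint, to variable coefficients.

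For $1<\alpha<2$ put
$$\sigma=\min\{1,s+t_*\}.$$
In the borderline case $s+t_*=1$, let $\sigma$ instead be any number in $(0,1)$.

On a smooth domain the boundary exponents of $L$ and $L^*$ add up to $\alpha$. The next theorem is a form of this fact on Lipschitz domains, where boundary exponents need not exist.

**Theorem 2 (product estimate).** *Let $\Omega$ be a bounded Lipschitz domain and $1<\alpha<2$. Then for $0<r\le1$,*
$$\int_{\{\operatorname{dist}(x,\partial\Omega)<r\}}|G_\Omega f|\,|G_\Omega^*g|\,dx\le Cr^{\alpha+\sigma}\|f\|_2\|g\|_2 .$$

Now let $\Omega$ be a bounded Lipschitz polytope, with a shape-regular, quasi-uniform family of simplicial meshes of size $h$. Let $V_h$ consist of the continuous piecewise linear functions that vanish on $\partial\Omega$, extended by zero. The Galerkin solution $u_h\in V_h$ satisfies $\langle Lu_h,v\rangle=\langle f,v\rangle$ for all $v\in V_h$.

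**Theorem 3 (finite elements).** *Let $1<\alpha<2$, $f\in L^2(\Omega)$ and $u=G_\Omega f$. For every $\varepsilon>0$,*
$$\|u-u_h\|_{H^s}\le Ch^{t_*}\|f\|_2,\qquad \|u-u_h\|_{2}\le C_\varepsilon h^{\sigma-\varepsilon}\|f\|_2 .$$
*If a face of $\Omega$ has an inner normal with $\arg p(n)=-\theta$, then for some $f\in L^2(\Omega)$ and all small $h$ the two errors are at least $ch^{t_*}$ and $ch^{s+t_*}$. If $L$ is symmetric, the $L^2$ error for this $f$ is at least $ch$.*

I do not claim that the cap $1$ on the $L^2$ order is attained for every nonsymmetric operator.

The Aubin–Nitsche argument gives only the $L^2$ order $2t_*$. This was the prediction in [EHR], and the nonsymmetric computations there converged faster. Theorem 3 accounts for them:

| Example in [EHR] | $\alpha$ | $t_*$ | $L^2$ order predicted there | Observed there | Theorem 3 |
|---|---|---|---|---|---|
| 2 | 1.4 | 0.35 | 0.70 | 1.03 | $1-\varepsilon$ |
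| 4 | 1.6 | 0.40 | 0.80 | 1.06 | $1-\varepsilon$ |

To my knowledge this estimate is new even for $d=1$.

### Methods and credit

To prove Theorem 1 we test the equation with a one-sided fractional derivative of $u$ of order $2t_*$, taken in an inward direction. This operation preserves the exterior condition. It rotates the symbol by at most $\pi t_*=\frac\pi2-\theta$, so positivity survives. The argument combines Savaré's inward translations [Sa] with the support-preserving multipliers of [Es]. It has a classical analogue in Simonenko's theory of Toeplitz operators with sectorial symbols; see [BS].

For the $L^2$ error we use an energy estimate whose weight is a quotient of supersolutions of $L^*$ and $L$. The tools are Doob's transform, a majorant construction in the spirit of Rubio de Francia, and Nitsche–Schatz superapproximation [NS].

## 2. Preliminaries

Put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\Delta_yv=v(\cdot+y)-v$. Let $\operatorname{Op}(m)$ be the Fourier multiplier with symbol $m$. The Gagliardo seminorm on a set $E$ is $|v|_{H^s(E)}$.

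Let $\mathcal C_0=\{|\xi|<1\}$ and $\mathcal C_j=\{2^{j-1}\le|\xi|<2^j\}$ for $j\ge1$. The $B^\tau_{2,q}$ norm of $v$ is the $\ell^q$ norm of $(2^{j\tau}\|\hat v\|_{L^2(\mathcal C_j)})_{j\ge0}$. Thus $B^\tau_{2,2}=H^\tau$.

An *epigraph* is a set $\{x_d>g(x')\}$ with $g$ Lipschitz, in some orthonormal coordinates. If $\Omega$ is an epigraph or a bounded Lipschitz domain, then $\widetilde H^\tau(\Omega)$ is the set of elements of $H^\tau$ supported in $\overline\Omega$, and its dual is $H^{-\tau}(\Omega)$ [Mc, Chapter 3].

An operator has *order $m$* if it maps $H^\tau$ boundedly to $H^{\tau-m}$ for every $\tau$. Suppose that a symbol satisfies, for some $K$ and some $\delta>0$,
$$|p(\xi)|\le C\langle\xi\rangle^{2s},\qquad |p(\xi+\eta)-p(\xi)|\le C\langle\eta\rangle^{K}\langle\xi\rangle^{2s-\delta}.\tag{2.1}$$
Then $[\operatorname{Op}(p),\chi]$ has order $2s-\delta$ for $\chi\in C_c^\infty$. Indeed, its Fourier kernel is a multiple of $(p(\xi)-p(\eta))\hat\chi(\xi-\eta)$, and the inequalities of Peetre and Young apply.

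For a stable symbol, Cauchy–Schwarz gives
$$|p(\xi)+p(\eta)-p(\xi+\eta)|=\Big|\int(1-e^{i\xi\cdot y})(1-e^{i\eta\cdot y})\,\nu(dy)\Big|\le C|\xi|^s|\eta|^s .$$
So (2.1) holds with $K=\alpha$ and $\delta=s$. In particular,
$$\|[L,\chi]v\|_2\le C\|v\|_{H^s}.\tag{2.2}$$

## 3. The shift theorem

In this section $s>0$ is arbitrary and symbols are measurable $N\times N$ matrices. For $\theta\in[0,\pi/2)$, with $t_*=\frac12-\frac\theta\pi$ as before, consider the sector condition
$$|p(\xi)z\cdot\bar z|\ge c\langle\xi\rangle^{2s}|z|^2,\qquad |\arg(p(\xi)z\cdot\bar z)|\le\theta\qquad(0\ne z\in\mathbb C^N).\tag{S}$$

**Proposition 4.** *Let $U$ be an epigraph. Assume (S) and $|p(\xi)|\le C\langle\xi\rangle^{2s}$ for all $\xi$. Let $f\in H^{-s}$, and let $u\in\widetilde H^s(U)$ solve $\operatorname{Op}(p)u=f$ in $U$. Then*
$$\|u\|_{B^{s+t_*}_{2,\infty}}\le C\|f\|_{B^{t_*-s}_{2,1}},\qquad \|u\|_{H^{s+t}}\le C_t\|f\|_{H^{t-s}}\quad(0\le t<t_*).$$

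*Proof.* Choose a basis of unit vectors $e_1,\dots,e_d$ with $U+\tau e_k\subset U$ for all $\tau\ge0$. For $\lambda>0$ set
$$z_k(\xi)=\frac{\lambda}{\lambda+ie_k\cdot\xi},\qquad m_k=(1-z_k)^{2t_*}.$$
We have $\operatorname{Op}(z_k)v=\int_0^\infty\lambda e^{-\lambda\tau}v(\cdot-\tau e_k)\,d\tau$, so $\operatorname{Op}(z_k)$ is a contraction of $\widetilde H^s(U)$. The binomial series of $(1-z)^{2t_*}$ converges absolutely for $|z|\le1$. Hence $\operatorname{Op}(m_k)u\in\widetilde H^s(U)$. Testing the equation with this function gives
$$\int\overline{m_k}\;p\hat u\cdot\bar{\hat u}\,d\xi=\int\overline{m_k}\,\hat f\cdot\bar{\hat u}\,d\xi .\tag{3.1}$$

Where $m_k\neq0$,
$$\theta+|\arg m_k|=\frac\pi2-2t_*\arctan\frac{|e_k\cdot\xi|}{\lambda}.$$
So the left integrand in (3.1) has nonnegative real part. If $|\xi|\ge\lambda/2$, then $|e_k\cdot\xi|\ge c\lambda$ for some $k$, and for that $k$ the real part is at least $c\langle\xi\rangle^{2s}|\hat u|^2$. Also $|m_k|\le\min\{1,|\xi|/\lambda\}^{2t_*}$.

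Put $u_i=2^{is}\|\hat u\|_{L^2(\mathcal C_i)}$ and $f_i=2^{-is}\|\hat f\|_{L^2(\mathcal C_i)}$. Summing (3.1) over $k$, with $\lambda=2^j$, gives
$$2^{2t_*j}\sum_{i\ge j}u_i^2\le C\sum_{i\ge0}2^{2t_*\min\{i,j\}}f_iu_i\tag{3.2}$$
for $j\ge1$. For $j=0$, (3.2) follows by testing with $u$.

Fix $l\ge0$. The number $X_l=\sup_i2^{t_*\min\{i,l\}}u_i$ is finite because $u\in H^s$. Using (3.2) for all $j\le l$, we get
$$X_l^2\le CX_l\sum_i2^{t_*\min\{i,l\}}f_i .$$
Since $2^{t_*l}u_l\le X_l$, it follows that
$$2^{tl}u_l\le C\sum_i\min\{2^{t(l-i)},\,2^{(t_*-t)(i-l)}\}\;2^{ti}f_i .$$
For $t=t_*$ the kernel is bounded, which gives the Besov estimate. For $0<t<t_*$ it is summable, and Young's inequality gives the Sobolev estimate. The case $t=0$ is the energy estimate. ∎

**Theorem 5.** *Let $\Omega$ be a bounded Lipschitz domain. Let $P=\sum_jc_j(x)\operatorname{Op}(p_j)+T$ be a finite sum in which the $p_j$ satisfy (2.1), the $c_j$ are smooth scalar functions bounded with all their derivatives, and $T$ has order $2s-\delta$. Assume that for each $x\in\overline\Omega$ the symbol $\sum_jc_j(x)p_j$ satisfies (S) for large $|\xi|$. If $u\in\widetilde H^s(\Omega)$ and $Pu=f$ in $\Omega$, then*
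$$\|u\|_{H^{s+t}}\le C\big(\|f\|_{H^{t-s}}+\|u\|_{H^s}\big)\qquad(0<t<t_*).$$
*If the $c_j$ are constant, then also $\|u\|_{B^{s+t_*}_{2,\infty}}\le C\big(\|f\|_{B^{t_*-s}_{2,1}}+\|u\|_{H^s}\big)$.*

*Proof.* Fix $t$ and $x_0\in\overline\Omega$. Near $x_0$, the domain coincides with an epigraph $U$; for an interior point take a half-space. Let $P_0$ have symbol $\sum_jc_j(x_0)p_j$, replaced by the identity matrix on a large ball. Proposition 4 applies to $P_0$.

Choose $\tilde c_j\in C_c^\infty$ equal to $c_j-c_j(x_0)$ near $x_0$, with $\|\tilde c_j\|_\infty\le\epsilon$. Put $E=\sum_j\tilde c_j\operatorname{Op}(p_j1_{|\xi|>\lambda})$. For constant coefficients take $E=0$. The commutator $[\operatorname{Op}(\langle\xi\rangle^\tau),\tilde c_j]$ has order $\tau-1$. Hence, for $\lambda$ large, $E:H^{s+\tau}\to H^{\tau-s}$ has norm at most $C\epsilon$ for $\tau=0$ and $\tau=t$.

For small $\epsilon$, a Neumann series shows that the Dirichlet problem for $P_0+E$ on $U$ is uniquely solvable in $\widetilde H^s(U)$. Its solution operator maps $H^{\tau-s}$ to $H^{s+\tau}$ for $\tau=0,t$, and by interpolation for $0\le\tau\le t$.

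If $\chi\in C_c^\infty$ is supported close enough to $x_0$, then $\chi u\in\widetilde H^s(U)$ and
$$(P_0+E)(\chi u)=\chi f+T'u\quad\text{in }U.\tag{3.3}$$
Here $T'$ consists of $-\chi T$, commutators and smoothing operators, so it has order $2s-\delta$. A finite partition of unity gives
$$\|u\|_{H^{s+\tau}}\le C\big(\|f\|_{H^{\tau-s}}+\|u\|_{H^{s+\tau-\delta}}\big)\qquad(0\le\tau\le t)$$
whenever the right side is finite. Finitely many iterations prove the first claim.

For the second, apply the first with $t>t_*-\delta$. Then $T'u\in H^{t+\delta-s}\subset B^{t_*-s}_{2,1}$, and the Besov estimate of Proposition 4 applies to (3.3). ∎

**Proof of Theorem 1(a) and (b).** Apply Theorem 5 to $L$ and use $\|G_\Omega f\|_{H^s}\le C\|f\|_{H^{-s}}$. This proves (b), and (a) for $0\le t<t_*$. The same holds for $L^*$. Taking adjoints gives (a) for $-t_*<t<0$. ∎

## 4. Sharpness

We prove Theorem 1(c). Since $p(-\xi)=\overline{p(\xi)}$, there is a unit vector $n$ with $\arg p(n)=-\theta$. On a bounded $C^1$ domain it is the inner normal at a point minimizing $x\cdot n$. In general, choose coordinates in which the boundary point in (c) is $0$ and $n$ is the last coordinate vector.

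Put $\gamma=s-\theta/\pi$, so that $s+t_*=\gamma+\frac12$. Comparing arguments gives, for real $\tau\ne0$ and $j=1,2$,
$$p(\tau n)\,(i\tau)^{-j-\gamma}=(-1)^j|p(n)|\,(-i\tau)^{\alpha-j-\gamma}.\tag{4.1}$$
Fix $\varphi\in C_c^\infty(\mathbb R^{d-1})$ equal to $1$ near $0$; omit it if $d=1$. For $0\le\epsilon<1$ define $v$ and $m$ by
$$\hat v=(1+i\xi_d)^{-j-\gamma-\epsilon}\hat\varphi(\xi'),\qquad \hat m=(-1)^j|p(n)|(1-i\xi_d)^{\alpha-j-\gamma-\epsilon}\hat\varphi(\xi').$$
By the Paley–Wiener theorem, $v$ is supported in $\{x_d\ge0\}$ and $m$ in $\{x_d\le0\}$. By (4.1) and (2.1),
$$|p\hat v-\hat m|\le C\big(\epsilon+\langle\xi_d\rangle^{-s}\big)\langle\xi_d\rangle^{\alpha-j-\gamma-\epsilon}\langle\xi'\rangle^\alpha|\hat\varphi(\xi')|.\tag{4.2}$$

Take $j=2$ and $\epsilon>0$, and put $\beta=t_*-s>-1$. Then $v\in H^{s+t_*+1}$, $m\in H^{\beta+1}$, and
$$\big\||\xi|^{s+t_*}\xi_d\hat v\big\|_2\ge c\,\epsilon^{-1/2},\qquad\|Lv-m\|_{H^{\beta+1}}\le C,$$
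with $c,C$ independent of $\epsilon$. By density we may keep these bounds while replacing $v$ and $m$ by functions in $C_c^\infty(\{x_d>0\})$ and $C_c^\infty(\{x_d<0\})$.

For large $R$, the function $u_R=(\partial_dv)(R\,\cdot)$ is supported in $\Omega$, and $m(R\,\cdot)$ vanishes in $\Omega$. So $Lu_R=R^\alpha(\partial_d(Lv-m))(R\,\cdot)$ in $\Omega$. Since $(R^{-2}+|\xi|^2)^\beta|\xi|^2\le\langle\xi\rangle^{2\beta+2}$ for $R\ge1$, scaling gives
$$\|u_R\|_{H^{s+t_*}}\ge c\,\epsilon^{-1/2}R^{s+t_*-d/2},\qquad \|Lu_R\|_{H^{t_*-s}(\Omega)}\le CR^{s+t_*-d/2}.$$
As $\epsilon$ is arbitrary, $G_\Omega$ is not bounded from $H^{t_*-s}$ to $H^{s+t_*}$.

If $G_\Omega$ mapped $H^{t-s}$ into $H^{s+t}$ for some $t\ge t_*$, it would be bounded by the closed graph theorem. Interpolation with $t=0$ would then make it bounded at $t_*$, a contradiction. ∎

We record a second consequence. For $j=1$ and $\epsilon=0$, the function $v$ is a multiple of $(x_d)_+^\gamma e^{-x_d}\varphi(x')$ and lies in $H^s$. The right side of (4.2) lies in $L^2$, because $s-1-\gamma<-\frac12$. Suppose $\Omega$ coincides with $\{x_d>0\}$ near $0$. By (2.2), for a cutoff $\chi$ supported near $0$,
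$$u=\chi v\in\widetilde H^s(\Omega)\quad\text{satisfies}\quad Lu\in L^2(\Omega).\tag{4.3}$$

## 5. The product estimate

From now on $1<\alpha<2$ and all functions are real. Write $\mathcal O^r=\mathcal O+B_r$, and let $A_rv(x)$ be the mean of $v$ over $B_r(x)$. For an open set $\mathcal O$, let $R_{\mathcal O}$ be the Dirichlet solution operator of $L+1$. By Poincaré's inequality, $\|G_{\mathcal O}\|_{L^2\to L^2}\le C(\operatorname{diam}\mathcal O)^\alpha$.

The semigroup $e^{-\tau L}$ is convolution with a probability measure. Hence for $v\in H^s$,
$$\langle Lv_+,v_-\rangle=\lim_{\tau\downarrow0}\tau^{-1}\langle v_+-e^{-\tau L}v_+,\,v_-\rangle\le0 .$$
Testing with $v_-$ gives the usual **comparison principle**: if $v\in H^s$, $v_-\in\widetilde H^s(\mathcal O)$ and $(L+1)v\ge0$ in $\mathcal O$, then $v\ge0$. The same holds for $L$ when $\mathcal O$ is bounded. In particular, for $f\ge0$ the functions $R_{\mathcal O}f$ and $G_{\mathcal O}f$ are nonnegative and increase with $\mathcal O$.

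**Lemma 6.** *For $K\ge2$ there is a nonnegative $\psi\in C^2$, supported in $\overline{B_{2K}}$, with $(L+1)\psi\le-1_{B_K}$ on $\{|x|\ge1\}$.*

*Proof.* Take a smooth function $q$, bounded with its derivatives, that equals $1-|x|^2/(4K^2)$ on $B_{3K}$ and is negative for $|x|>2K$. Let $\psi=q_+^N$ with $N\ge3$. Where $q\le0$ we have $\psi=0$ and $\nabla\psi=0$, so $(L+1)\psi\le0$.

Let $1\le|x|<2K$, and write $q=q(x)$ and $w=\Delta_yq(x)/q$. Then
$$L\psi(x)=Nq^{N-1}Lq(x)-q^N\int\big[(1+w)_+^N-1-Nw\big]\nu(dy).$$
The bracket is nonnegative, and it is at least $cN^2w^2$ for $|y|\le q/N$. Since $|\nabla q(x)|\ge c$ and the support of $\mu$ spans $\mathbb R^d$, we have $\int_{|y|<\tau}(\Delta_yq)^2\nu(dy)\ge c\tau^{2-\alpha}$ for small $\tau$. As $\alpha>1$, for large $N$ we obtain
$$(L+1)\psi(x)\le q^N\big(1+CN/q-c(N/q)^\alpha\big)\le-q^N.$$
Since $q\ge3/4$ on $B_K$, a constant multiple of $\psi$ has the required property. ∎

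**Lemma 7.** *For $r>0$ and nonnegative $f,g\in L^2(\mathbb R^d)$,*
$$\int_{\{\operatorname{dist}(x,\partial\Omega)<r\}}(A_rG_{\Omega^r}f)(A_rG^*_{\Omega^r}g)\,dx\le Cr^{\alpha+\sigma}(1+r)^\alpha\|f\|_2\|g\|_2 .$$

*Proof.* **Step 1: moving an epigraph.** Let $U$ be an epigraph with vertical direction $e$ and Lipschitz constant $\ell$. Proposition 4 applies to $L+1$, and $L^2\subset B^{t_*-s}_{2,1}$ because $t_*<s$. So $R_U$ maps $L^2$ to $B^{s+t_*}_{2,\infty}$, and
$$\|\Delta_zR_U\|_{L^2\to L^2}\le C|z|^\sigma .$$
The same holds for $R_U^*$. With $\tau_zv=v(\cdot+z)$ we have $R_{U-z}=\tau_zR_U\tau_{-z}$. Therefore
$$\|R_{U-z}-R_U\|_{L^2\to L^2}=\|\Delta_zR_U\tau_{-z}+(\Delta_zR_U^*)^*\|_{L^2\to L^2}\le C|z|^\sigma .\tag{5.1}$$

**Step 2: the estimate on an epigraph.** Let $r\le1$, $S=\{\operatorname{dist}(\cdot,\partial U)<r\}$ and $u=R_Uf$. Put $K_0=2(1+\ell)$ and $K=K_0+1$. For $x\in S$, the ball $B_r(x-K_0re)$ does not meet $U$. With $\psi$ from Lemma 6, define
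$$\Psi(y)=r^{-d}\int_S A_ru(x)\;\psi\Big(\frac{y-x}r+K_0e\Big)dx .$$
Then $\Psi\in H^2$, and Lemma 6 with scaling gives
$$(L+1)\Psi\le-c\,r^{-\alpha}A_r(1_SA_ru)\quad\text{in }U.$$

Let $U'=U-3K(1+\ell)re$, which contains $U^{3Kr}$, and let $\tilde f=A_{3Kr}f$. Translation invariance and monotonicity in the domain give $\Psi\le C_1A_{3Kr}u\le C_1R_{U'}\tilde f$. Consider
$$v=C_1(R_{U'}-R_U)\tilde f-\Psi-c\,r^{-\alpha}R_UA_r(1_SA_ru).$$
It is nonnegative outside $U$, and $(L+1)v\ge0$ in $U$. Hence $v\ge0$. Pair this inequality with $g$, and use $\Psi\ge0$ and (5.1):
$$\int_S(A_rR_Uf)(A_rR_U^*g)\,dx\le Cr^{\alpha+\sigma}\|f\|_2\|g\|_2 .\tag{5.2}$$

**Step 3: localization.** For $r$ bounded below, the lemma follows from the $L^2$ bound for $G_{\Omega^r}$. Let $r$ be small. Choose finitely many cutoffs $\chi\geq0$ such that $\Omega$ coincides with an epigraph $U$ near each support, and the interiors of the sets $\{\chi=1\}$ cover $\partial\Omega$.

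Near $\operatorname{supp}\chi$ the sets $\Omega^r$ and $U^r$ coincide. Thus $u=G_{\Omega^r}f$ satisfies
$$\chi u=R_{U^r}f',\qquad f'=\chi f+\chi u+[L,\chi]u,$$
and $\|f'\|_2\le C\|f\|_2$ by (2.2). Hence $\chi u\le R_{\tilde U}|f'|$, where $\tilde U=U-(1+\ell)re$. Argue in the same way for $G^*_{\Omega^r}g$. Now apply (5.2) on $\tilde U$ with radius $(2+\ell)r$, and sum over the cutoffs. ∎

### Slowly varying majorants

Fix $0<r\le1$ and $f,g\in L^2(\Omega)$ of norm one, extended by zero. Rescale to $D=\Omega/r$, replacing $f(x)$ by $r^{d/2}f(rx)$ and likewise $g$. Put $u=G_Df$ and $w=G_D^*g$. Under this unitary rescaling, $G_D$ corresponds to $r^{-\alpha}G_\Omega$. Let $\Sigma=\{\operatorname{dist}(\cdot,\partial D)<5\}$. All constants below are independent of $r,f,g$.

We use the following observation twice. Let $a>0$ be bounded and smooth, with $|\nabla a|+|\nabla^2a|\le Ca$. The definition of $L$ gives
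$$La(x)+\int_{|y|\ge1}a(x+y)\,\nu(dy)\le C'a(x).\tag{5.3}$$
Where $La\ge0$, each of the two terms is therefore at most $C'a(x)$.

**Lemma 8.** *There is a smooth $\phi>0$ on $\mathbb R^d$ such that:*

1. *$|\nabla^j\phi|\le C_j\phi$ for all $j$, and $\phi\lesssim r^{-\alpha}$;*
2. *$\phi\gtrsim L\phi\gtrsim r^{d/2}$ on $D^9$;*
3. *$\|u\|_{H^s(B_1(x))}\lesssim\phi(x)$ for all $x$.*

*There is a function $\phi^*$ with the same properties for $L^*$ and $w$, and*
$$\int_\Sigma\phi\,\phi^*\,dx\lesssim r^{\sigma-\alpha}.\tag{5.4}$$

*Proof.* Fix an even mollifier $J\ge0$ supported in $B_{1/2}$. Define
$$F=(e^{-|\cdot|}*f^2)^{1/2}+r^{d/2}e^{-r|x|},\qquad \phi_0=\int_{10}^\infty e^{-\ell}\,G_{D^\ell}F\,d\ell,\qquad \phi=J*\phi_0 .$$
Then $\|F\|_2\lesssim1$, $\|\phi_0\|_2\lesssim r^{-\alpha}$, and $F(\cdot+z)\le e^{|z|}F$. Comparison gives
$$(G_{D^\ell}F)(\cdot+z)\le e^{|z|}G_{D^{\ell+|z|}}F,\qquad\text{so}\qquad \phi_0(\cdot+z)\le e^{2|z|}\phi_0 .$$
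Hence $\phi\simeq\phi_0$, and property 1 follows. On $D^9$ we have $L\phi=e^{-10}J*F\simeq F$. With (5.3) this gives property 2, and also $F\lesssim\phi$ on $D^9$.

Define $F^*$ and $\phi^*$ in the same way from $g$ and $L^*$. Lemma 7 with radius $\ell r$ becomes, after rescaling,
$$\int_\Sigma(A_\ell G_{D^\ell}F)(A_\ell G^*_{D^\ell}F^*)\lesssim\ell^{5}r^{\sigma-\alpha}\qquad(\ell\ge10).$$
We have $\phi\lesssim A_1\phi_0$, and $A_1\le\ell^dA_\ell$ on nonnegative functions. By monotonicity in the domain,
$$\int_\Sigma\phi\phi^*\lesssim r^{\sigma-\alpha}\int_{10}^\infty\!\!\int_{10}^\infty e^{-\ell-\ell'}\max\{\ell,\ell'\}^{2d+5}\,d\ell\,d\ell' .$$
This is (5.4).

It remains to prove property 3. First, comparison gives $A_2|u|\le G_{D^2}A_2|f|\lesssim\phi$. Let
$$m=\sup_x\|u\|_{H^s(B_1(x))}/\phi(x),$$
which is finite because $u$ has compact support. Only $x\in D^1$ matters. Take a cutoff $\chi$ equal to $1$ on $B_1(x)$ and supported in $B_2(x)$. Take $\tilde\chi$ equal to $1$ on $B_3(x)$ and supported in $B_4(x)$. Then
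$$[L,\chi]u=[L,\chi](\tilde\chi u)+\chi\int_{|y|\ge1}\big((1-\tilde\chi)u\big)(\cdot+y)\,\nu(dy).$$
By (2.2), Minkowski's inequality and (5.3), its $L^2$ norm is at most $Cm\phi(x)$. Also $\|\chi f\|_2\lesssim F(x)\lesssim\phi(x)$. Testing the equation with $\chi^2u$ gives
$$\|\chi u\|_{H^s}^2\lesssim(1+m)\,\phi(x)\,\|\chi u\|_2 .$$
For every $\delta>0$,
$$\|\chi u\|_2\le\delta\|\chi u\|_{H^s}+C_\delta\|\chi u\|_{L^1}\lesssim(\delta m+C_\delta)\phi(x).$$
Thus $m^2\le C(1+m)(\delta m+C_\delta)$. Choosing $\delta$ small gives $m\lesssim1$. ∎

**Proof of Theorem 2.** By property 3 and (5.4),
$$\int_{\{\operatorname{dist}(\cdot,\partial D)<1\}}|uw|\lesssim\int_\Sigma\|u\|_{L^2(B_1(x))}\|w\|_{L^2(B_1(x))}\,dx\lesssim r^{\sigma-\alpha}.$$
Undoing the scaling multiplies the left side by $r^{2\alpha}$. ∎

## 6. Finite elements

Let $I$ denote nodal interpolation. It suffices to treat small $h$.

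### 6.1 The energy estimate and the lower bounds

Take a partition of unity $\chi_j$ subordinate to epigraph charts with vertical directions $e_j$. Let $J_h=h^{-d}J(\cdot/h)$, and set
$$v=\sum_j(\chi_ju)(\cdot-Khe_j),\qquad \tilde u=J_h*J_h*v .$$
For a fixed large $K$ and small $h$, we have $\tilde u\in C_c^\infty(\Omega)$.

The difference $u-\tilde u$ is obtained from the $\chi_ju$ by multipliers of size $O(\min\{1,h|\xi|\})$. Elementwise interpolation estimates give $\|(1-I)\tilde u\|_{H^s}\lesssim h^{2-s}\|\nabla^2J_h*v\|_2$; the extra mollification lets us bound suprema on elements by local $L^2$ norms. Since $0<t_*<1$ and $s+t_*<2$, summation over dyadic annuli yields
$$\|u-I\tilde u\|_{H^s}\lesssim h^{t_*}\|u\|_{B^{s+t_*}_{2,\infty}}\lesssim h^{t_*}\|f\|_2 .\tag{6.1}$$
Céa's lemma gives the energy estimate.

For the lower bounds take $u$ from (4.3), with $\chi=1$ near $0$. Here $0<\gamma<1$. There are at least $ch^{1-d}$ simplices $T$ near $0$ with a facet on $\{x_d=0\}$. By scaling, the distance from $u$ to the affine functions on each such $T$ is at least $ch^{\gamma+d/2}$ in $L^2(T)$, and at least $ch^{\gamma+d/2-s}$ in the $H^s(T)$ seminorm. Summing squares gives the lower bounds $ch^{s+t_*}$ and $ch^{t_*}$. If $L$ is symmetric, then $t_*=\frac12$ and
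$$\langle f,u-u_h\rangle=\langle L(u-u_h),u-u_h\rangle\ge ch .$$

### 6.2 Weighted norms

It remains to prove the upper bound in $L^2$. Fix $\varepsilon\in(0,\frac12)$ and put
$$r=h^{1-\varepsilon},\qquad k=h/r=h^\varepsilon,\qquad\Lambda=r^{-\varepsilon}.$$
Then $k^2\Lambda\to0$ as $h\to0$. We work in the setting of Lemma 8, where the rescaled mesh has size $k$. Constants may depend on $\varepsilon$.

Call a weight $Y>0$ *moderate* if $|\nabla\log Y|\le C$. Define
$$[v]_Y^2=\int Y(x)\,|v|_{H^s(B_1(x))}^2\,dx,\qquad\|v\|_Y^2=\int Yv^2+[v]_Y^2 .$$
By covering and the triangle inequality, replacing $B_1$ by a ball of another fixed radius gives equivalent quantities. Translations by bounded vectors are bounded in these norms. For the constant weight $Y=1$, the norm $\|\cdot\|_Y$ is equivalent to the $H^s$ norm. For moderate $m$ and $|z|\le1$,
$$\|mv\|_Y\lesssim\|v\|_{m^2Y},\qquad\|\Delta_zv\|_Y\lesssim[v]_Y .\tag{6.2}$$
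The second bound follows from Poincaré's inequality on $B_2(x)$.

Put $\Gamma(v)(x)=\int_{|y|<1}(\Delta_yv(x))^2\,\nu(dy)$. For each $R$ there is $R'$ such that
$$|v|^2_{H^s(B_R(x))}\lesssim\int_{B_{R'}(x)}\Gamma(v).\tag{6.3}$$
Estimates of this type are known [DK]; here is a proof. Choose small caps of positive $\mu$-measure around $d$ linearly independent points of $\operatorname{supp}\mu$. Given $\omega_i$ in the $i$th cap, write $y\in B_{2R}$ as $\sum_i\tau_i\omega_i$, where $|\tau|\simeq|y|$. Divide each step into a fixed number $N$ of pieces of length less than $1$. Then
$$\int_{B_R(x)}(\Delta_yv)^2\lesssim\sum_i\int_{B_{R'}(x)}(\Delta_{|\tau_i|\omega_i/N}\,v)^2 .$$
Integrate against $|\tau|^{-d-\alpha}d\tau$. In the $i$th term, the other variables integrate to at most $C|\tau_i|^{-1-\alpha}$. Averaging over the caps gives (6.3).

### 6.3 The weighted energy

Let $\delta=1/|\log r|\le\frac12$, and define
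$$a=\phi^{1-\delta},\qquad b=(\phi^*)^{1-\delta},\qquad W=b/a,\qquad\mathcal E(v)=\langle Lv,Wv\rangle .$$
The weights $a,b,W$ are moderate. By Lemma 8, $a\simeq\phi$ and $b\simeq\phi^*$ on $D^9$. Put
$$\kappa(x)=\sup_{B_2(x)}\sum_{j=1,2}\big(|\nabla^j\log\phi|+|\nabla^j\log\phi^*|\big)\le C .$$

**Lemma 9.** *For $v,\eta\in\widetilde H^s(D^9)$,*
$$[v]_W^2+\int\kappa^2Wv^2\lesssim\Lambda\,\mathcal E(v),\tag{6.4}$$
$$|\langle Lv,\eta\rangle|\lesssim\mathcal E(v)^{1/2}\|\eta\|_{1/W},\qquad|\langle L\eta,Wv\rangle|\lesssim\mathcal E(v)^{1/2}\|\eta\|_W .\tag{6.5}$$

*Proof.* By density, take $v,\eta\in C_c^\infty(D^9)$. Write $v=a\zeta$. From the definition of $L$,
$$L(a\zeta)=\zeta La+\int\big[a(x)\,y\cdot\nabla\zeta-a(x+y)\Delta_y\zeta\big]\nu(dy).\tag{6.6}$$
Applying this to $\zeta$ and to $\zeta^2$ gives
$$2\zeta L(a\zeta)-L(a\zeta^2)=\zeta^2La+\int a(x+y)(\Delta_y\zeta)^2\nu(dy).$$
Multiply by $b$ and integrate:
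$$2\mathcal E(v)=\int\zeta^2(b\,La+a\,L^*b)\,dx+\iint b(x)a(x+y)(\Delta_y\zeta)^2\,\nu(dy)\,dx .\tag{6.7}$$

With $X=\phi(x+y)/\phi(x)$,
$$\frac{La}{a}=(1-\delta)\frac{L\phi}{\phi}+\int\big[1+(1-\delta)(X-1)-X^{1-\delta}\big]\nu(dy).$$
The bracket is nonnegative by concavity. For $|y|<1$ it is at least $c\delta(\log X)^2$, since $\log X$ is bounded there. Put $C_0=\alpha+d/2$. Lemma 8 gives
$$La\gtrsim\delta\big(\Gamma(\log\phi)+r^{C_0}\big)a\quad\text{on }D^9,$$
and the corresponding bound holds for $L^*b$. Thus every term in (6.7) is nonnegative. Let $\Gamma_0=\Gamma(\log\phi)+\Gamma(\log\phi^*)$, a bounded function. Using (6.3), we obtain
$$[\zeta]_{ab}^2\lesssim\int ab\,\Gamma(\zeta)\lesssim\mathcal E(v),\qquad\int ab\,\zeta^2(\Gamma_0+r^{C_0})\lesssim\delta^{-1}\mathcal E(v).\tag{6.8}$$

*Proof of (6.4).* All derivatives of $\log\phi$ and $\log\phi^*$ of positive order are bounded. Fix $\vartheta\in(0,1)$. For large $N$, the interpolation inequality $\|q\|_{C^2}\lesssim\|q\|_{L^2}^{1-\vartheta}\|q\|_{H^N}^{\vartheta}$ holds on $B_2(x)$. Apply it to these logarithms minus their means. Poincaré's inequality and (6.3) give, for a fixed $R$,
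$$\kappa(x)^2\lesssim\Big(\int_{B_R(x)}\Gamma_0\Big)^{1-\vartheta}\le r^{-C_0\vartheta}\Big(\int_{B_R(x)}\Gamma_0(x')\,dx'+r^{C_0}\Big).$$
Multiply by $Wv^2=ab\zeta^2$ and integrate. In the double integral use $\zeta(x)^2\le2\zeta(x')^2+2(\zeta(x)-\zeta(x'))^2$. Since $\Gamma_0$ is bounded, (6.8) gives
$$\int\kappa^2Wv^2\lesssim r^{-C_0\vartheta}\delta^{-1}\mathcal E(v).$$
For $\vartheta=\varepsilon/(2C_0)$ the right side is at most $C\Lambda\mathcal E(v)$.

Finally, for $|x-x'|<2$,
$$|v(x)-v(x')|\lesssim a(x)\big(|\zeta(x)-\zeta(x')|+\kappa(x)|\zeta(x)||x-x'|\big).$$
Hence $[v]_W^2\lesssim[\zeta]_{ab}^2+\int\kappa^2Wv^2$, and (6.4) follows.

*Proof of (6.5).* Rewrite (6.6) as
$$Lv=\zeta La-\int_{|y|\ge1}a(x+y)\Delta_y\zeta\,\nu(dy)-\int_{|y|<1}\Delta_ya\,\Delta_y\zeta\,\nu(dy)+aL_1\zeta,$$
where $L_1=L+\int_{|y|\ge1}\Delta_y\,\nu(dy)$. Pair each term with $\eta$.

By Cauchy–Schwarz, (6.7) and (5.3), the first two terms contribute at most $C\mathcal E(v)^{1/2}(\int\eta^2a/b)^{1/2}$. The third term is pointwise at most $Ca\Gamma(\zeta)^{1/2}$, so it obeys the same bound.

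The operator $L_1$ maps $H^s$ to $H^{-s}$, annihilates constants, and involves only values within distance $1$. Take a partition of unity $\chi_j$ made of lattice translates of one function, with $\chi_j$ supported in $B_1(x_j)$. Subtracting a local mean from $\zeta$, we get
$$|\langle L_1\zeta,\chi_ja\eta\rangle|\lesssim a(x_j)\,|\zeta|_{H^s(B_3(x_j))}\,\|\eta\|_{H^s(B_2(x_j))}.$$
Since $a=(ab)^{1/2}W^{-1/2}$, the sum over $j$ is at most $C[\zeta]_{ab}\|\eta\|_{1/W}$. This proves the first bound in (6.5).

The second is the first with $(L,a,b,v)$ replaced by $(L^*,b,a,Wv)$. This replacement leaves $\mathcal E$ unchanged. ∎

### 6.4 Weighted stability of the Galerkin method

Let $\Pi:\widetilde H^s(D)\to V_h$ be the Galerkin projection for the rescaled mesh. Define
$$Q(\rho,\rho')=\langle L(\rho-\Pi\rho),\rho'\rangle .$$
This form vanishes when either argument lies in $V_h$. By Céa's lemma,
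$$|Q(\rho,\rho')|\lesssim\inf_{v\in V_h}|\rho-v|_{H^s(\mathbb R^d)}\;\inf_{v\in V_h}|\rho'-v|_{H^s(\mathbb R^d)}.\tag{6.9}$$

**Lemma 10.** *For small $h$ and $\rho,\rho'\in\widetilde H^s(D)$, we have $|Q(\rho,\rho')|\lesssim\|\rho\|_W\|\rho'\|_{1/W}$.*

*Proof.* Put $z=\Pi\rho$, $e=\rho-z$ and $\eta=(1-I)(Wz)$. On a simplex $T$ the function $z$ is affine, $W$ is comparable to a constant $W_T$, and $|\nabla^2W|\lesssim W_T\inf_T\kappa$. Taylor's formula and equivalence of norms on affine functions give
$$\|\eta\|_{L^2(T)}+k\|\nabla\eta\|_{L^2(T)}\lesssim k^2W_T\big(\|\nabla z\|_{L^2(T)}+\|\kappa z\|_{L^2(T)}\big),$$
and $\|\nabla z\|_{L^2(T)}\lesssim k^{s-1}|z|_{H^s(T)}$.

On unit balls, $\|\eta\|_{H^s}\lesssim k^{-s}\|\eta\|_{L^2}+k^{1-s}\|\nabla\eta\|_{L^2}$. Summing over $T$, and then applying (6.4) to $e$, gives
$$\|\eta\|_{1/W}^2\lesssim k^2\Big([z]_W^2+\int\kappa^2Wz^2\Big)\lesssim k^2\big(\|\rho\|_W^2+\Lambda\mathcal E(e)\big).$$

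Since $I(Wz)\in V_h$, Galerkin orthogonality gives $\mathcal E(e)=\langle Le,W\rho-\eta\rangle$. By (6.5) and (6.2),
$$\mathcal E(e)\lesssim\|\rho\|_W^2+k^2\Lambda\,\mathcal E(e).$$
For small $h$ the last term is absorbed. Now apply (6.5) to $\langle Le,\rho'\rangle$. ∎

### 6.5 Weighted approximation

Put $M=r^{t_*-s}$ and $\Theta=\Lambda r^{\sigma-\alpha}$. Since $t_*<s$ and $\sigma\le s+t_*$, we have $1\le M\le\Theta$.

**Lemma 11.** *There are $\rho_1,\rho_2\in\widetilde H^s(D)$ with $u-\rho_1-\rho_2\in V_h$ and*
$$\|\rho_1\|_{H^s}^2\lesssim\Theta/M,\qquad\|\rho_2\|_W^2\lesssim\Theta .$$

*Proof.* Let $\chi$ be a cutoff with bounded gradient that equals $0$ where $\operatorname{dist}(\cdot,D^c)\le3$ and equals $1$ where $\operatorname{dist}(\cdot,D^c)\ge4$. Put $u^\circ=\chi u$ and $u^\partial=u-u^\circ$. By Lemma 8,
$$\|u^\partial\|_W^2\lesssim\int_\Sigma W\phi^2\lesssim\int_\Sigma\phi\phi^*\lesssim r^{\sigma-\alpha}.\tag{6.10}$$

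Let $Y=\min\{W,M\}$, a moderate weight. We claim that
$$[\Delta_zu^\circ]_Y^2\lesssim\Theta\qquad(|z|\le1).\tag{6.11}$$
The function $\Delta_zu^\circ$ lies in $\widetilde H^s(D')$, where $D'=\{\operatorname{dist}(\cdot,D^c)>1\}$. In $D'$ it satisfies $L\Delta_zu^\circ=\Delta_zf-L\Delta_zu^\partial$. Write it as $v_1+v_2$, with $v_1=G_{D'}\Delta_zf$. First,
$$|v_1|_{H^s(\mathbb R^d)}^2\lesssim\langle f,\Delta_{-z}v_1\rangle\lesssim|v_1|_{H^s(\mathbb R^d)},$$
so $[v_1]_Y^2\lesssim M$. Second, testing the equation for $v_2$ with $Wv_2$ and using (6.5) gives
$$\mathcal E(v_2)=-\langle L\Delta_zu^\partial,Wv_2\rangle\lesssim\mathcal E(v_2)^{1/2}\|u^\partial\|_W .$$
By (6.4) and (6.10), $[v_2]_W^2\lesssim\Theta$. This proves (6.11).

Let $\tilde u=J*J*u^\circ\in C_c^\infty(D)$, and put
$$\rho=u-I\tilde u=u^\partial+(u^\circ-\tilde u)+(1-I)\tilde u .$$
The last term satisfies
$$\|(1-I)\tilde u\|_{H^s(B_1(x))}\lesssim\sup_{B_2(x)}|\nabla^2\tilde u|\lesssim\|(\nabla^2J)*u^\circ\|_{L^2(B_3(x))}.$$
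Every even finite signed measure $m$ on $B_1$ of total mass zero satisfies
$$m*u^\circ=-\tfrac12\int\Delta_{-z}\Delta_zu^\circ\,m(dz).$$
Apply this to the Dirac mass minus $J*J$, and to the entries of $\nabla^2J$. By (6.2), (6.10) and (6.11),
$$\|\rho\|_Y^2\lesssim\|u^\partial\|_W^2+\sup_{|z|\le1}[\Delta_zu^\circ]_Y^2\lesssim\Theta .$$

Finally set $\rho_1=\frac{W}{W+M}\rho$ and $\rho_2=\frac{M}{W+M}\rho$. We have
$$\Big(\frac W{W+M}\Big)^2\le \frac YM,\qquad W\Big(\frac M{W+M}\Big)^2\le Y,$$
so the two bounds follow from (6.2). ∎

### 6.6 Proof of the $L^2$ estimate

Apply Lemma 11 also to $L^*$ and $w$, with weight $1/W$. This gives $\rho_1',\rho_2'$ with $w-\rho_1'-\rho_2'\in V_h$ and the corresponding bounds. Since $Q$ vanishes on $V_h$ in each argument,
$$\langle u-\Pi u,g\rangle=Q(u,w)=Q(\rho_1,w)+Q(u,\rho_1')-Q(\rho_1,\rho_1')+Q(\rho_2,\rho_2').$$

After rescaling, (6.1) shows that $u$ and $w$ lie within $Cr^{-s}h^{t_*}\le CM$ of $V_h$ in the $H^s$ seminorm. Use (6.9) for the first three terms and Lemma 10 for the last:
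$$|\langle u-\Pi u,g\rangle|\lesssim M(\Theta/M)^{1/2}+\Theta/M+\Theta\lesssim\Theta .$$

The constants and the smallness condition on $h$ do not depend on the unit vectors $f,g\in L^2$. Taking the supremum over $g$ and undoing the scaling gives
$$\|u-u_h\|_{L^2(\Omega)}\lesssim r^\alpha\Theta\,\|f\|_2=r^{\sigma-\varepsilon}\|f\|_2\le h^{\sigma-2\varepsilon}\|f\|_2 .$$
Since $\varepsilon$ is arbitrary, Theorem 3 is proved. ∎
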